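\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Lb}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\vp}{\varepsilon}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\case}[1]{\smallskip\noindent\underline{#1}.}

\begin{document}

\title{On Minkowskian sublattices beyond dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice is universal if its Minkowskian sublattices yield all the quotients
which exist in its dimension. Keller, Martinet and Sch\"urmann determined the
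quotients and the universal lattices up to dimension~$9$. We prove that there
is no universal lattice in any dimension $n\ge10$, with the possible exceptions
$n=11,12,33$. In particular, the Leech lattice is not universal. We also show
that an index larger than $32$ in dimension~$10$ would require a lattice denser
than $\Lb_{10}$, and we determine asymptotically the least dimension in which a
given Abelian group is a quotient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a Euclidean lattice $\Lb$ of dimension $n$, and write $N(x)=x\cdot x$.
A sublattice $\Lb'$ is \emph{Minkowskian} if it is generated by $n$ independent
vectors attaining the successive minima. By \cite[Theorem~1.5]{M1}, every group
$\Lb/\Lb'$ also arises from a well-rounded lattice, so we only consider such
lattices. We call a system of $n$ independent minimal vectors a \emph{frame}.
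If it generates $\Lb'$, its \emph{quotient} is $\Lb/\Lb'$ and its \emph{index}
is $[\Lb:\Lb']$. The isomorphism classes of these quotients form the
\emph{index system} $\cI(\Lb)$. Let $\cI_n$ be the union of the index systems in
dimension~$n$. The lattice $\Lb$ is \emph{universal} if $\cI(\Lb)=\cI_n$. Groups
are named by their elementary divisors, so that $6\cdot2^2$ means
$\Z/6\Z\times(\Z/2\Z)^2$.

The sets $\cI_n$ were found by Watson \cite{W} for $n\le6$, by Ryshkov \cite{R}
for $n=7$, and by Zahareva \cite{Z} and Martinet \cite{M1} for $n=8$. Keller,
Martinet and Sch\"urmann \cite[Theorem~1.1]{KMS} settled $n=9$ by computer. In
particular, the possible indices are
\begin{equation}\label{known}
\begin{aligned}
&1,2,3,4,8 &&\text{for } n=7,\\
&1,\dots,6,\ 8,9,16 &&\text{for } n=8,\\
&1,\dots,10,\ 12,16 &&\text{for } n=9.
\end{aligned}
\end{equation}
They also proved that universal lattices exist for $n\le9$ unless $n=6$ or $9$.
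Larger dimensions are left open in \cite[Section~8]{KMS}, where
$\langle\E_8,\D_{10}\rangle$ is proposed as a candidate for $n=10$ and the Leech
lattice is noted to be the only candidate for $n=24$. Martinet's later study
\cite{M3} of index systems concerns $n\le8$ or indices at most~$4$. We know of
no dimension $n\ge10$ in which the question had been decided. Our main result
decides it in all dimensions but three.

\begin{theorem}\label{thuniv}
Let $n\notin\{11,12,33\}$. There is a universal lattice of dimension $n$ if and
only if $n\in\{1,2,3,4,5,7,8\}$.
\end{theorem}

We expect the same statement for $n=11,12,33$, but we have not proved it. The
proof needs very little knowledge of $\cI_n$. The largest $2$-elementary
quotient almost determines the lattice, and this rigidity excludes a second,
explicit quotient.

Our other two results concern $\cI_n$ itself. Index $32$ exists for $n=10$, and
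\cite[Remark~2.3]{KMS} suggests that it is the largest one. The general bound
$\g_n^{n/2}$ for the index, where $\g_n$ is the Hermite constant, gives $49$ by
Mordell's inequality and the theorem $\g_9=2$ of Dutour Sikiri\'c and van
Woerden \cite{DW}. It gives $36$ if the laminated lattice $\Lb_{10}$ is a
densest lattice.

\begin{theorem}\label{th32}
A $10$-dimensional lattice with a frame of index larger than $32$ is strictly
denser than $\Lb_{10}$. Hence, if $\Lb_{10}$ is a densest lattice, the largest
index in dimension $10$ is $32$.
\end{theorem}

We do not know how to remove the hypothesis from the second assertion. Finally,
let $n_0(G)$ be the least $n$ with $G\in\cI_n$, and let $\rk G$ be the least
number of generators of $G$. The classification of \cite{KMS} lists the groups
with $n_0(G)\le9$.

\begin{theorem}\label{thasym}
Uniformly over finite Abelian groups $G$, as $|G|\to\infty$,
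$$n_0(G)\sim\max\Big(\rk G,\ \frac{2\log|G|}{\log\log|G|}\Big).$$
\end{theorem}

\smallskip\noindent
Section~\ref{secbounds} fixes the notation and constructs the quotients that we
need.

\smallskip\noindent
Section~\ref{seccodes} describes the frames whose quotient contains the largest
$2$-elementary group.

\smallskip\noindent
Sections~\ref{seclarge} and~\ref{secsmall} prove Theorem~\ref{thuniv} for
$n\ge16$ and for $n=10,13,14,15$. The cases $n\le9$ are
\cite[Theorem~8.1]{KMS}.

\smallskip\noindent
Sections~\ref{sec32} and~\ref{secasym} prove Theorems~\ref{th32}
and~\ref{thasym}.

\section{Bounds and constructions}\label{secbounds}

Let $(e_1,\dots,e_n)$ be a frame of $\Lb$ with quotient $G$. Set
$$\delta(\Lb)=\Big(\frac{(\min\Lb)^n}{\det\Lb}\Big)^{1/2}\le\g_n^{n/2}
\qquad\text{and}\qquad
\Delta=\frac{\det(e_i\cdot e_j)}{(\min\Lb)^n}.$$
Then
\begin{equation}\label{index}
|G|=\delta(\Lb)\sqrt\Delta ,
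\end{equation}
and $\Delta\le1$, with equality only for orthogonal frames. The coordinates with
respect to the frame define characters $\chi_i:G\to\R/\Z$, which generate the
dual group. A \emph{subframe} $(e_j)_{j\in J}$ is a frame of the section of
$\Lb$ by its span, with quotient $\bigcap_{i\notin J}\ker\chi_i$.

The elements of $G$ killed by $2$ form a binary code. Its non-zero words have
weight at least $4$, and the four vectors $e_i$ in the support of a word of
weight $4$ are pairwise orthogonal \cite[Section~7.1]{KMS}. We identify a binary
word with its support, and with a vector having coordinates $0$ and~$1$.

Up to the end of Section~\ref{secsmall}, lattices have minimum $4$ unless
otherwise stated, and $(\vp_i)$ is an orthonormal basis. A binary code $C$ of
minimum weight at least $4$ defines the integral lattice
$$L_C=\{x\in\Z^n\mid x\bmod 2\in C\}.$$
Its minimal vectors are the $\pm2\vp_i$ and the vectors $(\pm1^4,0^{n-4})$
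supported on words of $C$. The frame $(2\vp_i)$ has quotient $C$. Conversely,
every orthogonal frame with $2$-elementary quotient is of this form.

Let $\cH_m$ be the extended Hamming code. Its words are the subsets of $\F_2^m$
with even size and sum zero, and its dual consists of the affine functions. For
$X\subset\F_2^m$, let $C_X$ be the code of length $|X|$ formed by the words
contained in $X$. Given $n\ge9$, we define $r$ and $k$ by
$$2^{r-2}<n\le2^{r-1},\qquad k=n-r.$$
The lattices in the next proof are standard. They are variants of the
Barnes--Wall lattices, and the laminated lattices $\Lb_{17}$ and $\Lb_{10}$; see
\cite[Chapters 5, 6 and 8]{CS}.

\begin{prop}\label{propex}
The set $\cI_n$ contains
\begin{enumerate}
\item the elementary group $2^k$;
\item a group of order $2^{k+1}$, if $n\ge16$;
\item a group of order $2^{13}$, if $n=17$;
\item a group of exponent $4$ and order $2^{k+t}$ containing $2^k$, where
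$t=1+m+\binom m2$, if $n=2^m+1$ and $m\ge6$;
\item the group $6\cdot2^2$, if $n=10$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Any set $X$ of $n$ points spans $\F_2^{r-1}$ affinely, so that
$\dim C_X=k$.

(2) Choose $X$ containing a $4$-dimensional subspace $c$, and adjoin $c/2$ to
$L_{C_X}$. The new vectors have $16$ coordinates in $\frac12+\Z$, hence norm at
least~$4$.

(3) Split $\F_2^4$ into parallel hyperplanes $H\ni a$ and $H'\ni a'$. Adjoin to
$L_{\cH_4}\perp2\Z$ the three cosets of
$$\tfrac12(H+H'),\qquad \tfrac12H+\vp_a+\vp_{a'}+\vp_{17},\qquad
-\tfrac12H'+\vp_a+\vp_{a'}+\vp_{17}.$$
A vector of the second coset has half-odd coordinates on $H$, an odd coordinate
sum on $H'$, and an odd last coordinate. So its norm is at least $2+1+1$. The
third coset is symmetric, and the first one is as in (2).

(4) The Reed--Muller code of order $2$ and length $2^m$ lies in $\cH_m$, has
dimension $t$ and minimum weight $2^{m-2}\ge16$. Adjoin to $L_{\cH_m}\perp2\Z$
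the vectors $c/2$, for $c$ in a basis of this code, and argue as in (2).

(5) Here we use minimum $2$. We have $\A_2^3\subset\E_6$ with index $3$, and
$2\D_4^*\subset\A_1^4\subset\D_4$, the last index being $2$. Take roots
$\alpha_1+\alpha_2+\alpha_3=0$ of $\A_2$ and put $c_j=(\alpha_j,\alpha_j,0)$.
Let $g_1,g_2,g_3$ represent the non-zero classes of $\D_4^*/\D_4$. Adjoin the
three cosets of $(c_j/2,g_j)$ to $\E_6\perp\D_4$. The norms in $c_j+2\E_6$ are
positive multiples of $4$, and $\min\D_4^*=1$, so the minimum is still $2$. The
quotient by $\A_2^3\perp\A_1^4$ has order $24$ and is killed by~$6$.
\end{proof}

\section{2-elementary quotients of maximal rank}\label{seccodes}

Let $C$ be a binary code of length $n$, dimension $k$ and minimum weight at
least $4$. We identify the coordinates with the columns of a parity check
matrix. These are distinct non-zero vectors of $\F_2^r$, no three of which have
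sum zero. Call a pair of columns \emph{loose} if it lies in no word of
weight~$4$, and let $\Gamma$ be the graph of loose pairs. The code is
\emph{complete} in the sense of \cite[Section~7.1]{KMS} if $\Gamma$ has no edge.
The graph $\Gamma$ is the unique representation graph of Grynkiewicz and Lev
\cite{GL}, who prove counting statements close to the following one.

\begin{lemma}\label{lemloose}
If $\{a,b\}$ is loose, then $n=2^{r-2}+1$, and the other columns represent each
non-zero class modulo $\langle a,b\rangle$ exactly once.
\end{lemma}

\begin{proof}
If another column, or the sum of two other columns, belonged to
$\langle a,b\rangle$, there would be a word of weight at most $3$, or a word of
weight $4$ containing $a$ and $b$. Hence $n-2\le2^{r-2}-1$, and equality holds
by the choice of $r$.
\end{proof}

\begin{corol}\label{corrigid}
If $n-1$ is not a power of $2$ and $2^k\in\cI(\Lb)$, then $\Lb\simeq L_C$ for
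some code $C$ of dimension $k$. In particular, $\delta(\Lb)=2^k$.
\end{corol}

\begin{proof}
There is no loose pair, so a frame with quotient $2^k$ is orthogonal.
\end{proof}

\begin{prop}\label{propcover}
There are two columns such that every loose pair contains one of them.
Consequently, a frame whose quotient contains $2^k$ has an orthogonal subframe
of $n-2$ vectors.
\end{prop}

\begin{proof}
If $\Gamma$ has no two disjoint edges, its edges form a star or a triangle, and
we are done. Let $ab$ and $cd$ be disjoint edges. The four columns are
independent; let $W$ be their span. By Lemma~\ref{lemloose}, $W$ contains exactly
one further column $e$, and every other coset of $W$ contains four columns. As
$e\equiv c+d$ modulo $\langle a,b\rangle$ and $cd$ is loose,
\begin{equation}\label{five}
e=a+b+c+d.
\end{equation}
The non-zero vectors of $W$ are these five columns and their ten sums in pairs.
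Take three columns in another coset, which exists since $r\ge5$. Their three
differences are not columns, so they are sums of pairs from $\{a,b,c,d,e\}$.
These pairs are not loose, and they form a triangle because the differences add
up to zero. Thus
\begin{equation}\label{three}
\text{three of the columns $a,b,c,d,e$ span no edge of $\Gamma$.}
\end{equation}

We now exclude four subgraphs. For three disjoint edges with sums $s_1,s_2,s_3$,
the three vectors $s_i+s_j$ would be columns by \eqref{five}, and they have sum
zero. A complete graph on four vertices contradicts \eqref{three}. Finally,
suppose that five columns with sum $\omega$ carry a pentagon, or a triangle and
a disjoint edge. Then $\omega\ne0$ by \eqref{three}. There is an edge $xy$ such
that removing either $x$ or $y$ leaves two disjoint edges. By \eqref{five},
$x+\omega$ and $y+\omega$ are columns. Since $\omega\ne x+y$, the pair $xy$ lies
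in a word of weight~$4$, a contradiction.

What remains is a familiar fact on vertex covers. Every edge meets
$\{a,b,c,d\}$; call the other vertices \emph{outer}. The vertices $a$ and $b$
cannot both have outer neighbours, nor can $c$ and $d$. Say that $b$ and $d$
have none. Then $\{a,c\}$ meets every edge unless $bd$ is an edge. In that case
$a$ and $c$ cannot both have outer neighbours; say that $c$ has none. Then
$\{a,d\}$ meets every edge unless $bc$ is an edge. In that case $bcd$ is a
triangle, so $a$ has no outer neighbour either. All edges then lie in
$\{a,b,c,d\}$. Two of these vertices are not adjacent, and the other two meet
every edge.
\end{proof}

\section{Universal lattices: dimensions 16 and above}\label{seclarge}

Suppose that $\Lb$ is universal, with $n\ge16$ and $n\ne33$. Then
$2^k\in\cI(\Lb)$. If $n-1$ is not a power of $2$, all indices of $\Lb$ are at
most $2^k$ by Corollary~\ref{corrigid} and \eqref{index}. This contradicts
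Proposition~\ref{propex}\,(2). We are left with $n=2^m+1$, where $k=n-m-2$.

\subsection{Dimensions $2^m+1$ with $m\ge6$}
Apply Proposition~\ref{propcover} to a frame with quotient $2^k$. The section
$L_1$ of $\Lb$ by the span of the orthogonal subframe has the form $L_C$. So it
is integral, and $\Lb/L_1\simeq\Z^2$.

Apply the same proposition to a frame having the quotient of
Proposition~\ref{propex}\,(4). Let $F$ be the lattice generated by the
orthogonal subframe, and $L_2$ the section by its span. Then $L_2/F$ is killed
by $4$, and has order at least $2^{k+t-4}$. As $4L_2\subset F$, the scalar
products of $L_2$ with $F$ are integers. Therefore
$$L'=F+(L_1\cap L_2)$$
is integral, whence $[L':F]\le\sqrt{\det F}=2^{n-2}$. On the other hand,
$L_2/(L_1\cap L_2)$ embeds in $\Z^2$. So $L_2/L'$ has at most two generators and
is killed by $4$, and its order is at most $16$. We obtain $k+t-8\le n-2$, that
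is, $t\le m+8$. This is false for $m\ge6$.

For $n=33$ this argument would need $t\ge14$, whereas the Barnes--Wall lattice
only provides $t=6$.

\subsection{Dimension 17}
Here $r=6$ and $k=11$. By \eqref{index}, the next proposition gives
$\delta(\Lb)<2^{13}$, which contradicts Proposition~\ref{propex}\,(3).

\begin{prop}
A $17$-dimensional frame with quotient $2^{11}$ has $\Delta>\frac1{16}$.
\end{prop}

\begin{proof}
We first look at the degree in $\Gamma$ of a column $u$. Modulo $u$, the other
columns form a set $A$ of $16$ non-zero vectors of $\F_2^5$. The neighbours of
$u$ correspond to the vectors $b$ for which $A+b$ is the complement of $A$; such
a vector necessarily lies in $A$. If there are any, they form a coset of the
group of translations preserving $A$. If this group has order at least $8$, then
$A$ is a union of two cosets of a $3$-dimensional space, hence an affine
hyperplane. So $u$ has degree at most $4$, or $A$ is an affine hyperplane and
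$u$ has degree $16$.

If all degrees are at most $4$, then by Proposition~\ref{propcover} all edges lie
within ten columns. The corresponding subframe has the same $\Delta$, and index
at least $2^4$. Since $\g_{10}^5<60$ by \cite{CE}, we get
$\Delta>(16/60)^2>\frac1{16}$.

Let now $u$ have degree $16$. We can label the other coordinates by $\F_2^4$ so
that the code is $\{(c,f(c))\mid c\in\cH_4\}$ for some linear form $f$. Its words
of weight $4$ are the planes $c$ with $f(c)=0$.

\case{Every loose pair contains $u$}
Write $e_i=2\vp_i$ for $i\in\F_2^4$ and $e_u=(y,h)$, so that $\Delta=h^2/4$.
After sign changes, $0\le y_i\le1$. Let $c\in\cH_4$. If $f(c)=0$, then $\Lb$
contains $e_u-c$ and $2e_u-c$. If $f(c)=1$, it contains $\frac12e_u-c$ and
$\frac32e_u-c$. These vectors have norm at least $4$. In both cases the first
one gives $y\cdot c\le|c|/2$ when $|c|\le6$, and the second one gives
$\sum y_i\le7$ when $|c|=16$. Any six vectors of $\F_2^5$ are dependent, so every
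word is a disjoint union of words of weight at most $6$. Hence
$y\cdot c\le|c|/2$ for all $c\in\cH_4$.

Put $\eta_i=y_i-\frac12$ and $P=\{i\mid\eta_i>0\}$. Let $S^+$ and $S^-$ be the
sums of the $|\eta_i|$ over $P$ and over its complement. Then $S^--S^+\ge1$. If
the symmetric difference of $P$ and a set $J$ is a word, then
$S^+\le\sum_{i\in J}|\eta_i|$. If $P$ is a word, this gives $S^+=0$. Otherwise
there are at least six disjoint such sets $J$. Indeed, let $a$ be the sum of the
points of $P$. For $|P|$ even, take the eight pairs $\{i,i+a\}$. For $|P|$ odd,
take $\{a\}$ and the translates by $a$ of five triples of sum zero which
partition $\F_2^4\smallsetminus\{0\}$. In all cases $5S^+\le S^-$. Therefore
\begin{align*}
h^2=-\sum\eta_i-\sum\eta_i^2&\ge(S^--S^+)-\tfrac12(S^-+S^+)\\
&=\tfrac14(S^--S^+)+\tfrac14(S^--5S^+)\ge\tfrac14 .
\end{align*}
Equality would require $S^+=\frac14$ and all $|\eta_i|\in\{0,\frac12\}$, which is
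impossible.

\case{Some loose pair avoids $u$}
By Proposition~\ref{propcover}, all such pairs contain one point, which we take
as the origin of $\F_2^4$. Let $T$ be the set of points $b$ with $\{0,b\}$ loose.
The origin has degree $|T|+1$, so $|T|=15$ or $1\le|T|\le3$. Write $e_i=2\vp_i$
for the $15$ non-zero points. The vectors $p=\frac12(e_u+e_0)$ and
$p'=\frac12(e_u-e_0)$ are orthogonal, with norms $1+2\mu$ and $1+2\mu'$, where
$\mu+\mu'=1$. Let $y,y'$ be their projections to $\R^{15}$. For $b\in T$, every
plane $\{0,b,i,i+b\}$ has $f=1$. Hence $\Lb$ contains
$p\pm\vp_b\pm\vp_i\pm\vp_{i+b}$, and similarly for $p'$. This gives
\begin{equation}\label{lines}
|y_b|+|y_i|+|y_{i+b}|\le\mu,\qquad |y'_b|+|y'_i|+|y'_{i+b}|\le\mu'.
\end{equation}
The Gram determinant of $p-y$ and $p'-y'$ is $4\Delta$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{gram}
4\Delta\ge3+4\mu\mu'-(1+2\mu')N(y)-(1+2\mu)N(y').
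\end{equation}
Note that $(1+2\mu')\mu^2+(1+2\mu)\mu'^2=1$.

If $|T|=15$, let $x=\max|y_i|$. By \eqref{lines},
$N(y)\le x(x+7(\mu-x))\le\frac{49}{24}\mu^2$, and similarly for $y'$. So
$4\Delta\ge3-\frac{49}{24}>\frac14$.

Let $|T|\le3$. By \eqref{lines}, any one or two of the $|y_b|$, $b\in T$, have
sum at most $\mu$. So $\sum_{b\in T}y_b^2\le\mu^2$, and similarly for $y'$. Put
$w_i=0$ on $T$, and $w_i=|e_u\cdot\vp_i|=2|y_i|=2|y'_i|$ outside $T$. Put also
$\rho=\sum w_i^2$ and $\theta=2\min(\mu,\mu')\le4\mu\mu'\le1$. Then \eqref{gram}
yields
\begin{equation}\label{rho}
4\Delta\ge2+\theta-\rho .
\end{equation}
Fix $b\in T$. The points other than $0,b$ form seven \emph{couples}
$\{i,i+b\}$, which are the points of a Fano plane. By \eqref{lines},
$w_i+w_{i+b}\le\theta$.

The form $f$ vanishes on unions of two couples. It does not vanish on all the
words avoiding $0$ and $b$. Otherwise it would be the coordinate at $0$ or at
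$b$, and that point would have degree $16$. A word avoiding $0$ and $b$ meets in
one point either no couple, or the four couples outside a line of the Fano
plane. So $f$ induces a non-zero linear form on the $[7,3,4]$ code of
complements of lines. Such a form is the coordinate at some couple $a$. Thus
$f(c)=1$ for every plane $c$ meeting four couples, among them $a$. The vectors
$\frac12e_u+\sum_{i\in c}\pm\vp_i$ show that $\sum_{i\in c}w_i\le1$ for these
planes.

Four complements of lines contain $a$. Each consists of two such planes, and
together they cover every couple at least twice. Hence $\sum w_i\le4$. Let
$x=w_i$ be the largest entry, so that $\rho\le4x\le4\theta$. We claim that also
$\rho\le2$, and may assume $\frac12<x\le1$. We have $w_j\le1-x$ for all $j\ne i$,
except possibly in one couple, the third one on the line through $a$ and the
couple of $i$. The entries of that couple are at most $x$ and have sum at
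most~$1$, so their total excess over $1-x$ is at most $2x-1$. Therefore
$$\rho\le4(1-x)+2x(2x-1)\le2 .$$
Now \eqref{rho} gives $4\Delta\ge2+\theta-\min(2,4\theta)\ge\frac12$.
\end{proof}

\section{Universal lattices: dimensions 10 to 15}\label{secsmall}

In this range $k=n-5$. By Corollary~\ref{corrigid}, a universal lattice is of
the form $L_C$ with $\dim C=n-5$.

\subsection{Dimensions 13, 14 and 15}
Let $(f_j)$ be an orthogonal frame of an integral lattice $L$. Then
$\chi_j(x)=x\cdot f_j/4$, so the quotient is killed by $4$. Its number of cyclic
factors of order $4$ is the rank of the system of the $2\chi_j$, that is, of the
linear forms $x\mapsto x\cdot f_j\bmod2$ on $L$.

\begin{prop}
Let $n\in\{13,14,15\}$. Some group in $\cI_n$ has order $2^{n-5}$ and at least
four cyclic factors of order $4$. No such group is the quotient of a frame of a
lattice $L_C$ with $\dim C=n-5$.
\end{prop}

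\begin{proof}
By a theorem of Davydov and Tombak \cite{DT}, a binary code of codimension $r$,
minimum weight at least $4$ and length larger than $5\cdot2^{r-4}$ is even. So
$C=C_X$ for some $X\subset\F_2^4$. The scalar product on $\cH_4$ has rank
$11-5=6$, hence the scalar product modulo $2$ on $L_C$ has rank at most $6$. A
frame of index $2^{n-5}$ is orthogonal by \eqref{index}, so it spans a totally
isotropic subspace modulo~$2$. Its quotient therefore has at most three factors
of order~$4$.

For the construction, split $\F_2^4$ into parallel hyperplanes $H,H'$. Let
$Y\subset H'$ be a set of $n-9$ points which spans $H'$ affinely, and let
$X=H\cup Y$ and $a\in Y$. Put
$$L=\langle L_{C_X}\perp2\Z,\ z\rangle,\qquad z=\tfrac12H+\vp_a+\vp_n .$$
The words of $C_X$ meet both $H$ and $Y$ evenly. So $L$ is integral, and it has
minimum $4$ as in Proposition~\ref{propex}\,(3). Moreover $\delta(L)=2^{n-5}$.

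Three points of $Y$ lie in a hyperplane different from $H'$. Together with the
four points in which this hyperplane meets $H$, they support a $[7,3,4]$ subcode
of $C_X$. For a suitable ordering of these seven points, the cyclic shifts of
$(-1,1,1,0,1,0,0)$ generate the subcode modulo $2$. They are pairwise
orthogonal, and the remaining vectors $2\vp_i$ complete them to an orthogonal
frame of~$L$.

No non-zero word of the subcode is the restriction of an affine function.
Indeed, this function would be non-zero on $H$, hence of weight at least $4$
there. It would then vanish on $Y$, hence on $H'$, and have weight $8$. So the
seven shifts define three independent linear forms on $L_{C_X}$ modulo~$2$. A
frame vector $2\vp_i$ with $i\in H$ gives a fourth one on $L$, since it is even
on $L_{C_X}$ and odd on~$z$.
\end{proof}

\subsection{Dimension 10}
We begin with a result in dimension $9$.

\begin{lemma}\label{lem12}
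If $C$ has length $9$ and dimension $4$, then $L_C$ has no frame of index $12$.
\end{lemma}

\begin{proof}
By \cite[Section~7.2]{KMS}, there are five codes: $\cH_3$ extended by a zero
coordinate, and four codes for which $L_C$ has $s=57$, $65$, $81$, $89$ pairs of
minimal vectors. For $s=81$ we have the lattice $L_{81}$, whose index system
\cite[Appendix~B]{KMS} contains no group of order $12$.

In the first three codes, the last coordinate lies in no word of weight~$4$. So a
frame consists of $\pm2\vp_9$ and a frame of the section $x_9=0$. This section is
similar to $\E_8$, $\D_8$ or $\E_7\perp\A_1$, and would have a frame of index
$12$, $6$ or $6$, respectively. This contradicts \eqref{known}, or the fact that
the indices of $\D_8$ are powers of $2$ \cite[Appendix~A]{KMS}.

For $s=89$, the words of weight $4$ are those of a $[7,3,4]$ code on the first
seven coordinates, and $\{1,2,8,9\}$, $\{3,4,8,9\}$, $\{5,6,8,9\}$. Let
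$u_1,\dots,u_8$ be the vectors $\vp_1\pm\vp_2$, $\vp_3\pm\vp_4$,
$\vp_5\pm\vp_6$, $\vp_8\pm\vp_9$. The minimal vectors $\pm u_i\pm u_j$ form a root
system of type $\D_8$, and all other minimal vectors lie in $\R^7$. The linear
forms $\frac12x\cdot u_7$ and $\frac12x\cdot u_8$ are integral on $L_C$.

Take a frame of index $12$. Its vectors in $\D_8$ generate an orthogonal sum of
root lattices on disjoint blocks of the $u_i$. A block of size $m\ge2$ has type
$\A_{m-1}$ or $\D_m$, and we may choose any root basis in it. Unless the block of
$u_7$ has type $\D_2$, we can arrange that $u_7$ occurs in only one frame vector.
The character of this vector is then zero. So index $12$ occurs in dimension $8$,
contrary to \eqref{known}. Hence the blocks of $u_7$, and likewise of $u_8$, have
type $\D_2$. If they are different, we replace $u_7\pm u_i$, $u_8\pm u_j$ by
$u_7\pm u_8$, $u_i\pm u_j$, which does not change the index. The frame now
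consists of $2\vp_8$, $2\vp_9$ and a $7$-dimensional subframe of index $6$, again
contrary to \eqref{known}.
\end{proof}

Together with Proposition~\ref{propex}\,(5), the following statement completes
the proof of Theorem~\ref{thuniv}.

\begin{prop}
If $C$ has length $10$ and dimension $5$, then $6\cdot2^2\notin\cI(L_C)$.
\end{prop}

\begin{proof}
A frame $(f_j)$ with this quotient has $\Delta=(24/32)^2=\frac9{16}$. Join two
frame vectors when they are not orthogonal. We claim that this graph has an
isolated vertex.

Order the $m$ vertices of a component so that each one after the first has an
earlier neighbour. The value of $\Delta$ for the component is a product of $m-1$
Gram--Schmidt factors. As scalar products are integers, each factor is at most
$\frac{15}{16}$. If some scalar product is $\pm2$, one factor is at most
$\frac34$. If not, but there is a cycle, then some vertex has two earlier
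neighbours $f,f'$, and its factor is at most $\frac9{10}$ because
$N(f\pm f')\le10$.

The Gram determinant of a component divides $2^{16}\cdot9$. So for $m\ge2$ its
value of $\Delta$, which lies in $[\frac9{16},1)$, is $\frac34$ or $\frac9{16}$.
Suppose that no vertex is isolated. Since $(\frac{15}{16})^9<\frac9{16}$ and
$(\frac{15}{16})^5<\frac34$, there are two components, each with $m=5$ and
$\Delta=\frac34$. Since $\frac9{10}(\frac{15}{16})^3<\frac34$, they are trees
with scalar products $\pm1$, which we may take to be $+1$. Such a tree has Gram
determinant $768+4\nu$, where $\nu$ counts the pairs of disjoint edges. So
$\nu=0$, and both components are stars.

Let $x=\frac13\sum c_jf_j$, with $c_j\in\{0,\pm1\}$, represent an element of
order $3$. On a star with centre $f_0$ and leaves $f_1,\dots,f_4$, the conditions
$x\cdot f_j\in\Z$ give $c_j=-c_0$. This star contributes at most
$\frac19N(f_1+\dots+f_4-f_0)=\frac43$ to $N(x)$. Thus $N(x)\le\frac83<4$, a
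contradiction which proves the claim.

Let $f$ be isolated. Its character is $x\mapsto x\cdot f/4$. It is killed by $4$
and by $6$, so $x\cdot f$ is even for all $x\in L_C$. We may assume that
$f=2\vp_1$. Indeed, if $f=(1^4,0^6)$, replace $\vp_1,\dots,\vp_4$ by the halves of
the rows of a Hadamard matrix with first row $f$. In the new basis, $L_C$ again
lies between $2\Z^{10}$ and $\Z^{10}$. The character of $f$ is not zero, as index
$24$ does not occur in dimension~$9$. So the other nine vectors form a frame of
index $12$ in the lattice of a code of length $9$ and dimension $4$. This
contradicts Lemma~\ref{lem12}.
\end{proof}

\section{Large quotients in dimension 10}\label{sec32}

We now use minimum $1$. Suppose that $\delta(\Lb)^2\le\delta(\Lb_{10})^2=4096/3$,
and that a frame with Gram matrix $g$ has index $D\ge33$. By \eqref{index},
\begin{equation}\label{det}
\Delta=\det g\ge3D^2/4096>0.7976,\qquad D\le36 .
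\end{equation}
By \eqref{known}, applied to $\ker\chi_i$, the order of $\chi_i$ is at least $3$,
and it is $11$ or $33$ if $D=33$.

Let $\tau=\|g-I\|$, where $\|\cdot\|$ is the Frobenius norm. The eigenvalues
$\lambda$ of $g-I$ have sum $0$ and are at most $\tau$, and the function
$(\lambda-\log(1+\lambda))/\lambda^2$ is decreasing. Hence
\begin{equation}\label{tau}
\tau-\log(1+\tau)\le-\log\det g .
\end{equation}
This gives the bounds for $\tau$ in Table~\ref{tabfinal}. Our method extends the
averaging behind Watson's identity \cite{W} from one class to the whole
group~$G$.

\subsection{Equal characters}
After sign changes, characters $\chi_i$ which agree up to sign are equal.
Partition the subscripts into $m$ blocks on which $\chi_i$ is constant, and let
$v_1,\dots,v_m$ be the sums of the $e_i$ over the blocks. They generate a
sublattice of index $D$ in the section by their span. Let $\Delta'\le1$ be the
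Gram determinant of the $v_j$, rescaled to norm $1$. A block of size $s$, with
mean scalar product $\eta\le\frac12$ between distinct vectors, has
$N(v)=s(1+(s-1)\eta)$. We have
\begin{equation}\label{blocks}
\Delta'\prod N(v_j)\ge\frac{D^2}{\g_m^m},\qquad
\Delta\le\Delta'\prod_{\text{blocks}}(1+(s-1)\eta)(1-\eta)^{s-1}.
\end{equation}
For the second inequality, apply Fischer's inequality to the vectors which are
constant on blocks and to those of sum zero on each block, and bound the
determinants on the latter by their traces. Recall that $\g_7^7=64$,
$\g_8^8=256$ \cite{CS}, and $\g_9^9=512$ \cite{DW}.

A partition with $m=7$ would need $\prod N(v_j)>17$. One block of size $4$ gives
at most $10$. A block of size $3$ has $\eta<0.29$ by \eqref{det}, so blocks of
sizes $3$ and $2$ give less than $4.74\cdot3$. Three blocks of size $2$ have
$\sum\eta^2<0.227$, and give less than $16.7$. So \emph{the equalities between
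the $\chi_i$ consist of at most two pairs, or of a single triple}.

For a triple, we multiply the two inequalities \eqref{blocks}, and use
\eqref{det} and $(1+2\eta)(1-\eta)\le\frac98$. We obtain
\begin{equation}\label{triple}
\Delta'\ge D^2/1152,\qquad\text{hence } D=33 .
\end{equation}
For $D=36$ there is no pair either: it would have $\eta>0.26$, so that
$\Delta<0.94$, contrary to \eqref{det}.

\subsection{Random representatives}
Choose $x\in G$ uniformly, and let $t_i\in(-\frac12,\frac12]$ represent
$\chi_i(x)$. Put
$$p(t)=\max(0,\,4|t|-\tfrac32),\qquad b(t)=t-\sgn(t)\,p(t).$$
Let $\xi_i=t_i-\sgn(t_i)$ with probability $p(t_i)$, and $\xi_i=t_i$ otherwise.
Given $x$, these choices are independent for different characters. For $s=2$ or
$3$ equal characters, we decide them by whether one uniform point of $\R/\Z$ lies
in $s$ equally spaced arcs of length $p$. Two given coordinates are then both
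changed with probability $\max(0,p-1/s)$.

The vector $\sum\xi_ie_i$ lies in the class $x$, so it has norm at least $1$ for
$x\ne0$. Let $a_i$ be the expectation of $\xi_i^2$. Let $M_{ij}$ be that of
$\xi_i\xi_j$ for $i\ne j$, and $M_{ii}=0$. Then
\begin{equation}\label{main}
1-\frac1D\le\sum_ia_i+\sum_{i\ne j}g_{ij}M_{ij}\le\sum_ia_i+\tau\|M\| .
\end{equation}

If $\chi_i$ has order $d$, then $a_i$ is the mean of $t^2+(1-2|t|)p(t)$ over
$\frac1d\Z/\Z$. Rounded up, its values are
$$\begin{array}{c|cccccccc}
d&3&4&5,6,11&7&9,12&17&18,36&33,34,35\\ \hline
a_i&.0741&.0938&.0880&.0904&.0892&.0888&.0887&.0886
\end{array}$$
Order $4$ occurs at most once, since for $D=36$ the characters differ up to sign.
This gives the bounds for $\sum a_i$ in Table~\ref{tabfinal}.

In a pair of equal characters, $M_{ij}$ is the mean of $t^2-2|t|p(t)$. Here
$d\ne5$, as index $7$ does not occur in dimension $8$. For $d=7,11,17,33,34,35$
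this mean lies between $0.025$ and $0.0301$. In a triple we have to add the mean
of $\max(0,p-\frac13)$, and get $0<M_{ij}<0.0326$.

For different characters, $M_{ij}=M(\chi_i,\chi_j)$, where
$$M(\chi,\psi)=\frac1D\sum_{x\in G}b(\chi(x))\,b(\psi(x)).$$
For $D=33,34,35$ the group is cyclic. Table~\ref{tabM} lists the non-zero
integers $2D^3|M(\chi,\psi)|$, where $\pm\psi$ runs through the characters other
than $\pm\chi$. The list only depends on the order $d$ of $\chi$. It follows that
$\sum_{\pm\psi\ne\pm\chi}M(\chi,\psi)^2\le\Sigma$, with
$\Sigma=0.00043$, $0.00065$, $0.00049$, respectively.

\begin{table}[ht]
\small
\begin{tabular}{|c|c|l|r|}
\hline
$D$&$d$&values ($2\times$ means that each occurs twice, etc.)&sum of squares\\
\hline\hline
33&33&$2\times(1016,81,33,3)$, $291,135,121,114,63,27,22$&2215555\\
33&11&$2\times(864,432,291,135,114,63,27)$&2107440\\
34&34&$2\times(292,184,60)$, $1120,384,140,108,92,28,12,4$&1687968\\
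34&17&$2\times(1072,360,32)$, $1120,384,140,108,92,28,12,4$&4002144\\
35&35&$2\times(1260,363,147,63,15)$, $272,125,91,65,45$&3594484\\
35&7&$2\times(1250)$, $4\times(125,65,45)$&3212500\\
35&5&$6\times(91)$&49686\\
\hline
\end{tabular}
\medskip
\caption{The numbers $2D^3|M(\chi,\psi)|$}\label{tabM}
\end{table}

\subsection{Proof of Theorem~\ref{th32}}
We contradict \eqref{main} in each case.

\case{$D\le35$, no triple}
Let $n_\chi$ be the multiplicities of the characters, so that
$\sum n_\chi^2\le14$. From $2n_\chi n_\psi\le n_\chi^2+n_\psi^2$ we get
$\|M\|^2\le14\,\Sigma+4\cdot0.0301^2$. Table~\ref{tabfinal} shows that
\eqref{main} fails.

\case{$D=36$}
In $L^2(G)$, with the uniform probability measure, write $b\circ\chi_i=s_i+r_i$,
where $s_i$ is the orthogonal projection onto $\sin2\pi\chi_i$. The $s_i$ are
pairwise orthogonal, and $\|s_i\|^2\le a_i<0.094$. For $d=3,4,6,9,12,18,36$, the
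values of $\|r_i\|^2$, rounded up, are $0$, $0$, $.0047$, $.0047$, $.0051$,
$.0058$, $.0058$. We have
$M_{ij}=\langle s_i,r_j\rangle+\langle r_i,s_j\rangle+\langle r_i,r_j\rangle$ for
$i\ne j$. Bessel's inequality gives
$$\|M\|\le2\sqrt{10\cdot0.094\cdot0.006}+\sqrt{90}\cdot0.006<0.2072,$$
and \eqref{main} fails again.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$D$&$\sum a_i\le$&$\tau\le$&$\|M\|\le$&$\sum a_i+\tau\|M\|\le$&$1-1/D\ge$\\
\hline\hline
33&0.886&0.832&0.0983&0.9678&0.9696\\
34&0.888&0.694&0.1129&0.9664&0.9705\\
35&0.904&0.542&0.1025&0.9596&0.9714\\
36&0.897&0.360&0.2072&0.9716&0.9722\\
\hline
\end{tabular}
\medskip
\caption{The two sides of \eqref{main} when there is no triple}\label{tabfinal}
\end{table}

\case{$D=33$, one triple}
Let $v$ be the sum of the triple, so that $\eta<0.29$ and $N(v)<4.74$. Let $g'$
be the Gram matrix of $v/\sqrt{N(v)}$ and the seven other vectors, and
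$\tau'=\|g'-I\|$. By the Cauchy--Schwarz inequality,
$$\sum_{i\ne j}g_{ij}M_{ij}\le6\eta\cdot0.0326+\tau'\sqrt{(6+2N(v))\Sigma}
\le0.1956\,\eta+0.0816\,\tau';$$
note that $\eta>0$ by \eqref{blocks}. Applying \eqref{tau} to $g'$, we get
$\tau'\le0.375$ from \eqref{triple}. If $\eta\ge0.265$, then \eqref{det} and
\eqref{blocks} give $\Delta'>0.964$, whence $\tau'\le0.3$. Whether $\eta$ is
below or above $0.265$, the sum is at most $0.0825$. As
$0.886+0.0825<\frac{32}{33}$, the first inequality in \eqref{main} fails. \qed

\section{Quotients in large dimensions}\label{secasym}

We use the averaging argument of Minkowski and Hlawka for lattices built from
codes (compare \cite{L}), now with a prescribed group.

\begin{prop}\label{proprandom}
Let $0<\epsilon<1$. If $n$ is large enough, then $\cI_n$ contains every Abelian
group $G$ with $\rk G\le(1-\epsilon)n$ and $|G|\le(n/65)^{n/2}$.
\end{prop}

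\begin{proof}
Choose a homomorphism $\phi:G\to\R^n/\Z^n$ uniformly. Call $x\ne0$ \emph{bad} if
the class $\phi(x)$ contains a vector of norm at most $1$. If no element is bad,
then $\phi$ is injective, and the preimage of $\phi(G)$ is a lattice in which
$(\vp_i)$ is a frame with quotient $G$.

If $x$ has order $m$, then $\phi(x)$ is uniform on $\frac1m\Z^n/\Z^n$. So $x$ is
bad with probability at most $Z(m)/m^n$, where $Z(m)$ counts the $z\in\Z^n$ with
$N(z)\le m^2$. We have $Z(m)\le(2n+1)^{m^2}$, and also
$$Z(m)\le e^n\Big(\sum_{j\in\Z}e^{-nj^2/m^2}\Big)^n
\le e^n\big(1+m\sqrt{\pi/n}\,\big)^n\le8^n\max(1,m/\sqrt n)^n .$$
At most $m^{(1-\epsilon)n}$ elements have order $m$. Put $m_0=16^{1/\epsilon}$.
Separating the ranges $m\le m_0$, $m_0<m\le\sqrt n$ and $m>\sqrt n$, we bound the
expected number of bad elements by
$$m_0(2n+1)^{m_0^2}\,2^{-\epsilon n}+\sqrt n\,2^{-n}+|G|\,(8/\sqrt n)^n .$$
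This tends to $0$, uniformly in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thasym}]
Let $\nu$ be the maximum in the statement. If $G\in\cI_n$, then $\rk G\le n$ and
$|G|\le\g_n^{n/2}\le n^{n/2}$. So $n_0(G)\ge\nu$ for large $|G|$. Conversely, fix
$\epsilon$ and put $n=\lceil\nu/(1-\epsilon)\rceil$. Then
$\rk G\le(1-\epsilon)n$ and $\log n\ge(1-o(1))\log\log|G|$. Hence
$\frac n2\log(n/65)\ge\log|G|$ for large $|G|$, and
Proposition~\ref{proprandom} gives $n_0(G)\le n$.
\end{proof}

\end{document}
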